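\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A Short Proof of the Range-Renewal Law\\ for Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_n(\om)$ count the different values among the first $n$ partial quotients of an irrational $\om\in(0,1)$, and let $R_{n,k}(\om)$ count those taken exactly $k$ times. Wu and Xie proved that, for almost every $\om$ and every $k\ge1$,
$$
\frac{R_n(\om)}{\sqrt n}\to\sqrt{\frac{\pi}{\log 2}},\qquad
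\frac{R_{n,k}(\om)}{R_n(\om)}\to\frac{1}{(2k-1)4^k}\binom{2k}{k}.
$$
We give a short, self-contained proof that treats all $k$ at once. It rests on one Poisson approximation, obtained by induction on $n$. It also improves the exponent in the error term from $0.0698\ldots$ to any number below $1/12$.
\end{abstract}

\section{Introduction}\label{sec:1}
In 1967, Karlin \cite{Karlin} studied the number $R_n$ of different values in $n$ independent samples from a distribution $(\pi_x)_{x\in\N}$, together with the number $R_{n,k}$ of values seen exactly $k$ times. If $\pi_x\sim Cx^{-1/\gamma}$ with $0<\gamma<1$, then almost surely
$$
R_n\sim\Gamma(1-\gamma)(Cn)^\gamma,\qquad
\frac{R_{n,k}}{R_n}\to\frac{\gamma\,\Gamma(k-\gamma)}{k!\,\Gamma(1-\gamma)}.
$$
See the survey \cite{GHP}, and the work of Chen, Xie and Ying \cite{CXY}, where such laws go by the name of range-renewal.

The partial quotients of a random real number are not independent. Nevertheless, Wu and Xie \cite{WX} showed in 2013 that they obey the same laws, with $\gamma=1/2$ and $C=1/\log2$. Their proof, the only one we know of, compares the partial quotients with an independent sequence by inclusion--exclusion. The expansions are cut at a logarithmic order, and the remaining terms are sorted by the gaps between their indices. Small values need a comparison lemma for cylinders, and the case $k\ge2$ needs further identities and a block argument. Moment estimates for the independent model and a criterion for the strong law are taken from \cite{CXY}.

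The proof below needs none of these steps. We show that the numbers of visits to a set of values of total probability $p$ are within $5np^2$, in total variation, of independent Poisson variables. Applying this to pairs of values gives the theorem by a second moment estimate. The classical mixing inequality that we use is proved as well, so nothing is assumed from the metric theory of continued fractions or from occupancy theory. The result is stated in Section \ref{sec:2} and proved in Section \ref{sec:3}.

Poisson laws for large partial quotients go back to Doeblin \cite{Doeblin} and Iosifescu \cite{Io77}. Ghosh, Kirsebom and Roy \cite{GKR} obtained a rate in total variation by the Chen--Stein method. The argument closest to our Poisson approximation is that of Chazottes and Collet \cite[Theorem 2.1]{CC}; the relation is explained in Section \ref{sec:3.2}. The separate results of \cite{WX} on Hausdorff dimension, whose analogues for independent digits were recently obtained by Lee \cite{Lee}, are not considered here.

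\section{Main Settings and Results}\label{sec:2}
We use $O(\cdot)$ in its usual sense of an upper bound. For a bounded real function $h$ on $[0,1]$, put $\osc h:=\sup h-\inf h$.

Write an irrational $\om\in(0,1)$ as a continued fraction $[a_1,a_2,\ldots]$. Thus $a_1=\lfloor1/\om\rfloor$ and $a_{j+1}=a_1\circ T^j$, where $T\om:=1/\om-\lfloor 1/\om\rfloor$. We regard the $a_j$ as random variables under the Gauss measure
$$
\rmd\mu(\om):=\frac{\rmd\om}{(1+\om)\log2},
$$
which has the same null sets as Lebesgue measure. It is $T$-invariant (see \eqref{eq:dual} below), so the sequence $(a_j)$ is stationary. The symbols $\Prob$, $\E$ and $\Cov$ refer to $\mu$, extended when necessary to carry auxiliary variables, which are always independent of $\om$. For $x\in\N$, the probability $\pi_x:=\Prob(a_1=x)$ satisfies
\begin{equation}\label{eq:pi}
\frac1{(x+1)^2}\le\pi_x\log2=\log\frac{(x+1)^2}{x(x+2)}\le\frac1{x^2}.
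\end{equation}

Let $N_n(x):=\#\{1\le j\le n:a_j=x\}$. For $k\ge1$ put
$$
R_{n,k+}:=\#\{x:N_n(x)\ge k\},\qquad
R_{n,k}:=R_{n,k+}-R_{n,(k+1)+},\qquad R_n:=R_{n,1+}.
$$

\begin{thm}\label{thm:main}
For Lebesgue almost every $\om\in(0,1)$, every $k\ge1$ and every $\delta\in(0,1/12)$, we have as $n\to\infty$
\begin{equation}\label{eq:main}
\frac{R_{n,k+}}{\sqrt n}=c_k+o(n^{-\delta}),\qquad\text{where }\ c_k:=\frac{\Gamma(k-\frac12)}{\Gamma(k)\sqrt{\log2}}.
\end{equation}
Consequently, with an error $o(n^{-\delta})$ in each case,
\begin{equation}\label{eq:ratios}
\frac{R_n}{\sqrt n}\to\sqrt{\frac\pi{\log2}},\qquad
\frac{R_{n,k}}{R_n}\to\frac1{(2k-1)4^k}\binom{2k}k,\qquad
\frac{R_{n,k}}{R_{n,k+}}\to\frac1{2k}.
\end{equation}
\end{thm}

\begin{rem}
The limits \eqref{eq:ratios} are Theorem 1 and Remark 1(2) of \cite{WX}. The error terms in \cite[Remark 2]{WX} have $\frac1{6(1+2\log2)}=0.0698\ldots$ in place of $\frac1{12}=0.0833\ldots$, so they are covered too.
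\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}
The main tool is the Poisson approximation in Lemma \ref{lem:poisson}. It yields an $L^1$ estimate for $R_{n,k+}$. We then conclude in the standard way, as in \cite{DE}, by passing to a subsequence and using monotonicity in $n$.

\subsection{Estimating correlations}\label{sec:3.1}
The following is a form of the Gauss--Kuzmin--L\'evy theorem. Neither the statement nor the proof is new: the argument with monotone functions is Iosifescu's \cite{Io92} (see also \cite[Ch.~2]{IK}).

\begin{prop}\label{prop:mix}
For all $x,j\in\N$ and every bounded measurable function $G$,
$$
\bigl|\Cov(1_{\{a_1=x\}},\,G\circ T^j)\bigr|\le2^{1-j}\pi_x\,\E|G|.
$$
\end{prop}

\begin{proof}
For $s\in[0,1]$ and bounded measurable $h$, put
$$
P_x(s):=\frac{1+s}{(x+s)(x+1+s)},\qquad Uh(s):=\sum_{x\ge1}P_x(s)\,h\Bigl(\frac1{x+s}\Bigr).
$$
The substitution $\om=1/(x+s)$ on the interval $\{a_1=x\}$ turns $\rmd\mu(\om)$ into $P_x(s)\,\rmd\mu(s)$. Hence
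\begin{equation}\label{eq:dual}
\E[1_{\{a_1=x\}}\cdot G\circ T]=\E[P_x\,G],\qquad \E[h\cdot G\circ T]=\E[Uh\cdot G].
\end{equation}
By telescoping, $\sum_{x\ge m}P_x(s)=\frac{1+s}{m+s}$. In particular $U1=1$, which gives the invariance of $\mu$. By \eqref{eq:dual}, the function $U^{j-1}P_x$ has mean $\pi_x$, and the covariance equals $\E[(U^{j-1}P_x-\pi_x)G]$. So it suffices to show that $\osc U^{j-1}P_x\le2^{1-j}\pi_x$.

Let $V$ be uniform on $(0,1)$ and let $K_s:=\max\{m\in\N:\frac{1+s}{m+s}\ge V\}$. Then $K_s$ is non-decreasing in $s$, and $Uh(s)=\E\,h(1/(K_s+s))$. Thus $Uh$ is monotone whenever $h$ is. Since $P_1(0)=\frac12$ and $P_{x+1}(0)=\frac12P_x(1)$, we have $Uh(0)=\frac12h(1)+\frac12Uh(1)$. For monotone $h$ it follows that
\begin{equation}\label{eq:half}
\osc Uh=|Uh(0)-Uh(1)|=\tfrac12|h(1)-Uh(1)|\le\tfrac12\osc h.
\end{equation}
Finally,
$$
|P_x'(s)|=P_x(s)\Bigl|\frac1{1+s}-\frac1{x+s}-\frac1{x+1+s}\Bigr|\le\frac{P_x(s)}{1+s},
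$$
so the total variation of $P_x$ is at most $\pi_x\log2<\pi_x$. Therefore $P_x$ is a difference of two monotone functions whose oscillations add up to at most $\pi_x$. Apply \eqref{eq:half} $j-1$ times to each of them.
\end{proof}

\subsection{Estimating the joint law of the $N_n(x)$}\label{sec:3.2}
We replace the partial quotients by independent variables one at a time. This is Lindeberg's device, and for independent summands a bound of the kind below is Le Cam's inequality \cite{LeCam}. Chazottes and Collet \cite{CC} apply the device to stationary $\{0,1\}$-valued sequences: they delete a stretch of terms after the one being replaced, and use mixing across the resulting gap. Here we delete \emph{all} later terms, one by one, and apply Proposition \ref{prop:mix} to each increment. Each increment vanishes outside a rare event, and no gap length has to be chosen.

\begin{lem}\label{lem:poisson}
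Let $A\subset\N$ be finite and put $p:=\sum_{x\in A}\pi_x$. Let $N_n:=(N_n(x))_{x\in A}$, and let $Z_n$ be a vector of independent Poisson variables with means $(n\pi_x)_{x\in A}$. Then for all $n\ge0$ and all $f:\{0,1,2,\ldots\}^A\to[0,1]$,
$$
|\E f(N_n)-\E f(Z_n)|\le5np^2.
$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $e_x$ be the $x$-th unit vector if $x\in A$, and $e_x:=0$ otherwise. Put
$$
W_j:=\sum_{j<i\le n}e_{a_i},\qquad g_x(w):=f(e_x+w)-f(w).
$$
Then $N_n=e_{a_1}+W_1$ and $W_n=0$. Let $a'$ be an independent copy of $a_1$. Using the identity $f(e_a+w)=f(w)+\sum_{x\in A}1_{\{a=x\}}g_x(w)$ with $a=a_1$ and with $a=a'$, we get
\begin{align*}
\E f(N_n)-\E f(e_{a'}+W_1)
&=\sum_{x\in A}\Cov\bigl(1_{\{a_1=x\}},\,g_x(W_1)\bigr)\\
&=\sum_{x\in A}\sum_{j=1}^{n-1}\Cov\bigl(1_{\{a_1=x\}},\,g_x(W_j)-g_x(W_{j+1})\bigr).
\end{align*}
The increment $g_x(W_j)-g_x(W_{j+1})$ is a function of $T^j\om$, and its absolute value is at most $2\cdot1_{\{a_{j+1}\in A\}}$. By Proposition \ref{prop:mix}, the double sum has absolute value at most
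$$
\sum_{x\in A}\sum_{j\ge1}2^{1-j}\pi_x\cdot2p=4p^2.
$$

Next we replace $e_{a'}$ by $Z_1$. We have $\Prob(Z_1=0)=e^{-p}\ge1-p$ and $\Prob(Z_1=e_x)=\pi_xe^{-p}$ for $x\in A$. So the laws of $e_{a'}$ and $Z_1$ are at total variation distance $p(1-e^{-p})\le p^2$. Both variables are independent of $W_1$, which has the law of $N_{n-1}$. With $\tilde f(w):=\E f(Z_1+w)$ we therefore obtain
$$
|\E f(N_n)-\E\tilde f(N_{n-1})|\le5p^2.
$$
Since $\E\tilde f(Z_{n-1})=\E f(Z_n)$, the induction hypothesis for $\tilde f$ completes the proof.
\end{proof}

\subsection{Estimating $R_{n,k+}$}\label{sec:3.3}

\begin{lem}\label{lem:L1}
Uniformly in $n,k\ge1$, we have $\E\bigl|R_{n,k+}-c_k\sqrt n\bigr|=O(n^{1/3})$.
\end{lem}

\begin{proof}
Let $m_x$ be the probability that a Poisson variable with mean $n\pi_x$ is at least $k$. We first sum the $m_x$, in the way familiar from the independent case \cite{Karlin,GHP}. We have $m_x=\Prob(S\le n\pi_x)$, where $S$ is the $k$-th point of a Poisson process of rate one and so has density $t^{k-1}e^{-t}/\Gamma(k)$. By \eqref{eq:pi}, the number of $x$ with $S\le n\pi_x$ differs from $\sqrt{n/(S\log2)}$ by at most $2$. Since $\E S^{-1/2}=\Gamma(k-\frac12)/\Gamma(k)$, taking expectations gives
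$$
\Bigl|\sum_xm_x-c_k\sqrt n\Bigr|\le2.
$$

It remains to bound $\E|\sum_xY_x|$, where $Y_x:=1_{\{N_n(x)\ge k\}}-m_x$. We have
\begin{equation}\label{eq:three}
|Y_x|\le1,\qquad \E|Y_x|=O(nx^{-2}),\qquad |\E Y_xY_y|=O(nx^{-4})\quad(x<y).
\end{equation}
Indeed, Markov's inequality gives $\E|Y_x|\le2n\pi_x$. For the last bound, take $A=\{x,y\}$ in Lemma \ref{lem:poisson}. Then $Y_xY_y=F(N_n)$ with
$$
F(u,v):=(1_{\{u\ge k\}}-m_x)(1_{\{v\ge k\}}-m_y),
$$
and $\E F(Z_n)=0$ by independence. The lemma, applied to $(1+F)/2$, gives $|\E Y_xY_y|\le10n(\pi_x+\pi_y)^2$.

By the first two bounds in \eqref{eq:three}, the terms with $x\le n^{1/3}$ and those with $x>n^{2/3}$ contribute $O(n^{1/3})$ to $\E|\sum_xY_x|$. For the others,
$$
\E\Bigl(\sum_{n^{1/3}<x\le n^{2/3}}Y_x\Bigr)^2
\le n^{2/3}+2n^{2/3}\sum_{x>n^{1/3}}O(nx^{-4})=O(n^{2/3}),
$$
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

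\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat countably many pairs $(k,\delta)$, so fix one and put $\varepsilon:=1-12\delta>0$. Along $n_j:=j^{12}$, Lemma \ref{lem:L1} gives
$$
\E\sum_{j\ge1}\frac{|R_{n_j,k+}-c_kj^6|}{j^{5+\varepsilon}}=\sum_{j\ge1}O(j^{-1-\varepsilon})<\infty.
$$
Hence $R_{n_j,k+}=c_kj^6+o(j^{5+\varepsilon})$ almost surely. If $n_j\le n<n_{j+1}$, then $R_{n,k+}$ lies between $R_{n_j,k+}$ and $R_{n_{j+1},k+}$, while $j^6$ and $(j+1)^6$ both equal $\sqrt n+O(j^5)$. Therefore, almost surely,
$$
R_{n,k+}=c_k\sqrt n+o(j^{5+\varepsilon})=c_k\sqrt n+o(n^{1/2-\delta}),
$$
which is \eqref{eq:main}.

Finally, $c_1=\sqrt{\pi/\log2}$ and $c_{k+1}=(1-\frac1{2k})c_k$. Thus
$$
\frac{c_k-c_{k+1}}{c_k}=\frac1{2k},\qquad
\frac{c_k-c_{k+1}}{c_1}=\frac1{2k}\prod_{i=1}^{k-1}\frac{2i-1}{2i}=\frac1{(2k-1)4^k}\binom{2k}k.
$$
Since $R_n=R_{n,1+}$ and $R_{n,k}=R_{n,k+}-R_{n,(k+1)+}$, the limits \eqref{eq:ratios} and their error terms follow from \eqref{eq:main}.
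\end{proof}

\end{document}
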